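\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Aut}{\operatorname{Aut}}

\title{The Maximal Canonical Degree of Gorenstein Minimal Threefolds of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the largest possible degree of the canonical map of a Gorenstein minimal threefold of general type, with a focus on both examples and bounds. The best published example has degree $96$, and the best published bound is $360$. We show that the maximum lies between $252$ and $270$. For the examples, we twist a $\Z_2^2$-cover of a fake projective plane by an $A_4$-cover of a curve of genus two, which multiplies its canonical degree by seven. For the bound, we prove the inequality $K_{X/B}^3\leq 96\chi_f$ for Gorenstein minimal threefolds fibred over a curve. Finally, we show that $252$ is the exact maximum for threefolds fibred by surfaces of geometric genus three, and we reduce any larger degree to two numerical cases.
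\end{abstract}
\maketitle

\section{Introduction}
A basic problem about varieties of general type is to find how large the degree of the canonical map can be when this map is generically finite. For curves the answer is $2$. For surfaces it is $36$: the bound is due to Beauville \cite{Bea79}, and it is attained by covers of a fake projective plane \cite{Rit22,LY21}. For Gorenstein minimal threefolds, M.~Chen \cite{Che05} asked whether there is a bound at all. Hacon \cite{Hac04} showed that there is one, and that there is none without the Gorenstein hypothesis. The value of the maximum, which we denote by $d_{\max}$, has remained open (see \cite{DG16,FG20}). The published estimates are
\[
96\leq d_{\max}\leq 360.
\]

This article improves both estimates by treating three questions.
\begin{enumerate}
\item[(i)] Can a threefold have a much larger canonical degree than the product of a curve and a surface?
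\item[(ii)] What must a threefold of very large canonical degree look like?
\item[(iii)] For a threefold fibred over a curve, does the relative Euler characteristic bound the relative volume?
\end{enumerate}
The following subsections state the answers and compare them with earlier work.

\subsection{Threefolds of canonical degree $252$}
The product of a hyperelliptic curve and a surface of canonical degree $36$ has canonical degree $72$. Cai \cite{Cai08} proved that this is optimal for large geometric genus, and Du--Hu \cite{DH26} showed that $p_g>243$ suffices. For small geometric genus, Frapporti--Gleissner \cite{FG20} reached degree $96$ with a $\Z_2^4$-quotient of a product of three curves.

Diagonal quotients of products have been used in this subject before \cite{Hac04,CH06,FG20}. In our first result the group is non-abelian, and it acts irreducibly on the canonical forms of a surface. Let $N\cong\Z_2^2$ be the normal subgroup of order four in $A_4$.

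\begin{definition}\label{def:tetra}
A smooth projective surface $S$ with an action of $A_4$ is \emph{tetrahedral} if $K_S$ is ample, $p_g(S)=3$, the canonical map $\varphi_S$ is generically finite, $N$ acts freely, and $p_g(S/N)=0$.
\end{definition}

\begin{theorem}\label{thm:twist}
There is a four-dimensional family of curves $C$ of genus $16$ with an action of $A_4$ such that, for every tetrahedral surface $S$, the threefold $X=(C\times S)/A_4$ is smooth, $K_X$ is ample, and
\begin{align*}
p_g(X)=4, && q(X)=2, && K_X^3=\frac{15}{2}K_S^2, && \deg\varphi_X=7\deg\varphi_S.
\end{align*}
\end{theorem}

The proof occupies Section~\ref{sec:twist}. Its main point is the global generation of a vector bundle of rank $3$ and degree $7$ on a curve of genus two. In Section~\ref{sec:surfaces} we find tetrahedral surfaces among $\Z_2^2$-covers of surfaces with $p_g=0$, and we obtain the following consequence.

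\begin{corollary}\label{cor:252}
There are smooth projective threefolds with ample canonical bundle, $p_g=4$ and $K^3=270$ whose canonical map has degree $252$. There are also such threefolds with $p_g=4$, $K^3=180$ and canonical degree $168$.
\end{corollary}

The first statement uses a theorem of Lai--Yeung \cite{LY21}, whose proof involves computer calculations with the equations of Borisov--Keum \cite{BK20}. The second statement, and everything else in this article, is independent of computer calculations.

\subsection{Upper bound for the canonical degree}
Hacon's bound was $576$, and Du--Gao \cite{DG16} lowered it to $360$. Both come from Miyaoka's inequality $K_X^3\leq72\chi(\omega_X)$ together with an estimate for $\chi(\omega_X)$; see also \cite{CH06}. The sharper inequality $K_X^3\leq 64\chi(\omega_X)$, which follows from \cite{GKPT19} and is used in \cite{DH26}, would give $320$ by the same argument. We go below this value by studying the Albanese fibration in the extremal case.

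\begin{theorem}\label{thm:bound}
Let $X$ be a Gorenstein minimal threefold of general type whose canonical map is generically finite of degree $d$. Then $d\leq270$, and $d\leq192$ if $p_g(X)\geq5$. If $d>252$, then $p_g(X)=4$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\chi(\omega_X)=4$ and $K_X^3\in\{254,256\}$.
\item[(b)] The Albanese map is a fibration onto a curve of genus two, whose general fibre $F$ satisfies $p_g(F)=4$, $q(F)=0$, $43\leq K_F^2\leq45$ and $K_X^3=6K_F^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:max}
We have $252\leq d_{\max}\leq270$. Among the Gorenstein minimal threefolds of general type that are fibred over a curve by surfaces with $p_g=3$, the maximal canonical degree is exactly $252$.
\end{corollary}

We do not decide whether a degree larger than $252$ occurs in case (a) or (b). So the exact value of $d_{\max}$ is not determined here.

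\subsection{An inequality for fibred threefolds}
Let $f:X\to B$ be a fibration onto a curve of genus $b$ with general fibre $F$, and set
\[
\chi_f:=\chi(\omega_X)-(b-1)\chi(\OO_F).
\]
Ohno \cite{Ohn92} and Barja \cite{Bar00} gave lower bounds for $K_{X/B}^3$ in terms of $\chi_f$. Theorem~\ref{thm:bound} needs a bound in the other direction. Its proof, given in Section~\ref{sec:bound}, adapts Miyaoka's use of the Bogomolov inequality \cite{Miy87} to the relative cotangent sheaf.

\begin{theorem}\label{thm:relative}
Let $f:X\to B$ be a fibration of a Gorenstein minimal threefold of general type onto a smooth curve. Then
\[
0\leq K_{X/B}^3\leq96\,\chi_f.
\]
\end{theorem}

\subsection{Notation}
We work over $\C$. A Gorenstein minimal threefold is a projective threefold with terminal singularities whose canonical divisor is Cartier and nef. Its singularities are isolated and rational. A fibration is a surjective morphism with connected fibres. We write $\varphi_X$ for the canonical map, and $\PP(V)$ for the bundle of one-dimensional quotients of $V$.

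\section{Preliminaries}
\subsection{Invariants of threefolds}
Let $X$ be a Gorenstein minimal threefold of general type, and let $\mu:\widetilde X\to X$ be a resolution that is an isomorphism over the smooth locus. Riemann--Roch \cite[\S10]{Rei87} gives
\begin{equation}\label{eq:RR}
c_2(\widetilde X)\cdot\mu^*K_X=24\chi(\omega_X),\qquad \chi(\omega_X^{2})=\tfrac12K_X^3+3\chi(\omega_X).
\end{equation}
In particular $K_X^3$ is even. By \cite[Theorem 1.1]{GKPT19}, we have $3K_X^3\leq8\,c_2(\widetilde X)\cdot\mu^*K_X$. If $\varphi_X$ is generically finite of degree $d$, its image has degree at least $p_g(X)-3$, so
\begin{equation}\label{eq:MY}
d\,(p_g(X)-3)\leq K_X^3\leq64\chi(\omega_X).
\end{equation}

Let $f:X\to B$ be a fibration onto a curve of genus $b$. Its general fibre $F$ is a smooth minimal surface of general type. The sheaves $f_*\omega_{X/B}$ and $R^1f_*\omega_{X/B}$ are nef vector bundles of ranks $p_g(F)$ and $q(F)$ \cite{Fuj78,Kol86}, and $R^2f_*\omega_{X/B}=\OO_B$. Riemann--Roch on $B$ therefore gives
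\begin{align}
p_g(X)&\geq\chi(f_*\omega_X)=\deg f_*\omega_{X/B}+(b-1)p_g(F),\label{eq:pg}\\
\chi_f&=\deg f_*\omega_{X/B}-\deg R^1f_*\omega_{X/B}\leq\deg f_*\omega_{X/B}.\label{eq:chif}
\end{align}

\begin{lemma}\label{lem:degree}
Suppose that $p_g(X)=4$ and $p_g(F)=3$. Let $V'\subset f_*\omega_X$ be the subsheaf generated by the global sections. Then $\varphi_X$ is generically finite if and only if $\varphi_F$ is generically finite and $V'$ has rank $3$. In this case
\[
\deg\varphi_X=\deg V'\cdot\deg\varphi_F\leq252.
\]
\end{lemma}
\begin{proof}
If $\varphi_X$ is generically finite, so is its restriction to $F$, and both conditions follow. Conversely, assume the two conditions. Then $\varphi_X$ factors as $X\dashrightarrow\PP(V')\to\PP^3$. The first map restricts to $\varphi_F$ on a general fibre, so its degree is $\deg\varphi_F$. The second is a morphism defined by sections of the tautological class $\xi$. Its degree is $\xi^3=\deg V'$, which is positive because $V'$ is globally generated and not trivial.

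By \eqref{eq:pg} we have $b\leq2$, and $\deg V'\leq\deg f_*\omega_X\leq4+3(b-1)\leq7$. Finally, $\deg\varphi_F\leq K_F^2\leq9\chi(\OO_F)\leq36$.
\end{proof}

\subsection{Abelian covers}\label{sec:abelian}
We use the following facts from \cite{Par91}. Let $T$ be a smooth rational surface, and let $R$ be a simple normal crossing divisor on $T$. Label each component of $R$ by a non-zero element of $\Z_2^s$, so that components that meet have different labels. For a character $\chi$, let $R_\chi$ be the sum of the components on whose label $\chi$ is non-trivial. Suppose that $R_\chi\sim2L_\chi$ with $L_\chi\not\sim0$ for each $\chi\neq1$.

Then there is a smooth connected $\Z_2^s$-cover $\pi:S\to T$, unique up to isomorphism, with branch divisor $R$ and with the labels as inertia generators. It satisfies
\[
K_S\equiv\pi^*\left(K_T+\tfrac12R\right),\qquad H^0(K_S)=\bigoplus_\chi H^0(K_T+L_\chi).
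\]
A section of $K_T+L_\chi$ with divisor $\Lambda$ gives a canonical form with divisor $\pi^*\Lambda+\pi^{-1}(R-R_\chi)_{\mathrm{red}}$.

\section{Proof of Theorem \ref{thm:twist}}\label{sec:twist}
Section~\ref{sec:setup} attaches a vector bundle to an $A_4$-cover of a curve. We study this bundle over an explicit elliptic curve in Section~\ref{sec:elliptic}. In Section~\ref{sec:gg} we glue two points of that curve and smooth the resulting node.

\subsection{Setup and notation}\label{sec:setup}
Set $G=A_4$ and $W=\C^4/\C(1,1,1,1)$, with $G$ permuting the coordinates. This representation is self-dual, and it is the only non-zero irreducible representation of $G$ without $N$-invariants.

Let $B$ be a connected curve with at worst nodes, and let $p\in B$ be a smooth point. We say that a connected $G$-cover $\pi:C\to B$ is \emph{simple} if it is \'etale over $B\setminus\{p\}$ and $C$ is smooth over $p$ with inertia groups of order two. For such a cover we define
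\[
\EE:=(\pi_*\OO_C\otimes W)^G,\qquad V:=\EE^\vee\otimes\omega_B\cong(\pi_*\omega_C\otimes W)^G.
\]
These are vector bundles of rank $3$. The sections of $\EE$ are the equivariant maps to $W$, so $H^0(\EE)=0$ and $H^1(V)=0$.

Let $u:C/A_3\to B$ be the intermediate cover of degree four. Then $u_*\OO_{C/A_3}=\OO_B\oplus\EE$. An involution of $G$ is a double transposition, so $u$ has exactly two ramification points, both simple, and $\deg\EE=-1$. If $B$ has arithmetic genus two, it follows that
\begin{equation}\label{eq:V}
\deg V=7,\qquad h^0(V)=4.
\end{equation}

\subsection{A cover of an elliptic curve}\label{sec:elliptic}
Let $P(r)=r^4+r$. Its three critical values are distinct, so the cover $x=P(r)$ has monodromy group $S_4$. Let $\Gamma\to\PP^1_x$ be its Galois closure. The four roots $r_1,\dots,r_4$ of $P(r)=x$ are rational functions on $\Gamma$, and so are
\[
\Delta:=\prod_{i<j}(r_i-r_j),\qquad \delta_i:=\frac{\Delta}{P'(r_i)}.
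\]
The quotients $E=\Gamma/A_4$ and $D=\Gamma/A_3$ are the smooth curves
\[
E:\ \Delta^2=-(256x^3+27),\qquad D:\ \delta^2=-(16r^6+40r^3+27),
\]
of genus one and two. The map $u:D\to E$ is $(r,\delta)\mapsto(P(r),P'(r)\delta)$. Let $p\in E$ be the point at infinity. The inertia of $\Gamma\to\PP^1$ is a transposition over each finite critical value and a $4$-cycle over infinity. Hence $\Gamma\to E$ is a simple cover branched at $p$. At each of the two points at infinity of $D$, the functions $r$, $\delta$ and $x$ have poles of order $1$, $3$ and $4$, and $u^*p$ has multiplicity two.

For $y\in E$, let $L(y):=H^0(D,\OO_D(u^*y))$. This space has dimension $3$ by Riemann--Roch, and
\[
L(p)=\langle1,r,r^2\rangle.
\]
A function $\phi\in L(y)$ defines an equivariant rational map
\[
\widehat\phi:\Gamma\dashrightarrow W,\qquad\widehat\phi=\bigl(\phi(r_i,\delta_i)\bigr)_{i=1}^4.
\]
This identifies $L(y)/\C$ with $H^0(E,\EE(y))$. The lines $\{[\phi]:0\neq\phi\in L(y)/\C\}$ form a $\PP^1$-bundle $\mathcal P\to E$.

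Fix a point $c\in\Gamma$ such that $x(c)$ is finite and is not a critical value. From now on $r_i$, $\delta_i$ and $\Delta$ denote the values at $c$. Let $\tau=(12)\in S_4$ and $c'_0=\tau c$, so that
\[
r_i(c'_0)=r_{\tau(i)},\qquad\delta_i(c'_0)=-\delta_{\tau(i)},\qquad x(c'_0)=x(c).
\]
The images $s,s'_0\in E$ of $c,c'_0$ are distinct because $\Delta\neq0$. We set
\[
e:=r_1+r_2,\qquad\phi_0:=r(r-e).
\]
Note that $e\neq0$. Otherwise $r_3+r_4=0$ as well, and $P(r)-x(c)$ would be an even polynomial. We will use Lagrange's identity
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^4\frac{h(r_i)}{P'(r_i)}=0\qquad\text{for every polynomial $h$ with }\deg h\leq2.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $(y,[\phi])\in\mathcal P$ with $y\neq s,s'_0$. Then $\widehat\phi(c)=\widehat\phi(c'_0)$ if and only if $(y,[\phi])=(p,[\phi_0])$.
\end{lemma}
\begin{proof}
The pair $(p,[\phi_0])$ is a solution because $\phi_0(r_1)=\phi_0(r_2)$. Conversely, take a solution and write $\phi=\phi^++\phi^-$, where $\phi^+$ is a function of $r$ and $\phi^-$ is odd in $\delta$. If $y=p$, then $\phi^-=0$. If $y\neq p$, then $(x-x(y))\phi$ is regular on the affine part of $D$ and has poles of order at most four at infinity. Therefore
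\[
\phi^-=\frac{k(r)\,\delta}{x-x(y)},\qquad\deg k\leq1,
\]
and $x(y)\neq x(c)$ by hypothesis.

Let $\phi_i^\pm$ be the value of $\phi^\pm$ at $(r_i,\delta_i)$. The difference $\widehat\phi(c)-\widehat\phi(c'_0)$ is represented by the vector with coordinates
\[
\bigl(\phi_i^+-\phi_{\tau(i)}^+\bigr)+\bigl(\phi_i^-+\phi_{\tau(i)}^-\bigr).
\]
Their sum is zero by \eqref{eq:lagrange}. Since the vector is zero in $W$, every coordinate vanishes. For $y\neq p$, the last two coordinates give $k(r_3)=k(r_4)=0$, so $k=0$. In all cases, then, $\phi$ is a non-constant rational function of $r$. The first coordinate gives $\phi(r_1)=\phi(r_2)$.

It follows that $\phi$ has degree at least two on the $r$-line, and so degree at least four on $D$. Its polar divisor on $D$ is thus exactly $u^*y$, which must be a pullback from the $r$-line. Suppose that $y\neq p$. Invariance of $u^*y$ under $\delta\mapsto-\delta$ forces $\Delta(y)=0$. Then a simple root of $P(r)=x(y)$ gives a point of $u^*y$ with $\delta=0$. This Weierstrass point has multiplicity one in $u^*y$, because $u$ is \'etale over $y$. That is impossible for a pullback from the $r$-line. Hence $y=p$, and $\phi$ is a polynomial of degree at most two with $\phi(r_1)=\phi(r_2)$. This means $[\phi]=[\phi_0]$.
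\end{proof}

\begin{lemma}\label{lem:isolated}
The point $((p,[\phi_0]),c'_0)$ is an isolated solution in $\mathcal P\times\Gamma$ of the equation $\widehat\phi(c)=\widehat\phi(c')$.
\end{lemma}
\begin{proof}
The function $w=x/\Delta$ is a local coordinate on $E$ at $p$. Let $y_\varepsilon$ be the point with $w=\varepsilon$. Extend $\phi_0$ and $\psi_0=r$ to holomorphic families $\phi_\varepsilon,\psi_\varepsilon\in L(y_\varepsilon)$. Then $(t,\varepsilon)\mapsto[\phi_\varepsilon+t\psi_\varepsilon]$ is a chart of $\mathcal P$, and $x'=x(c')$ is a local coordinate on $\Gamma$ at $c'_0$. It is enough to show that the three partial derivatives of
\[
\Phi(t,\varepsilon,x'):=(\widehat\phi_\varepsilon+t\widehat\psi_\varepsilon)(c)-(\widehat\phi_\varepsilon+t\widehat\psi_\varepsilon)(c')\in W
\]
are linearly independent at $(0,0,x(c))$.

\smallskip
\noindent\textbf{Step 1: The derivative of $\phi_\varepsilon$.}
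Let $\dot\phi$ be the derivative at $\varepsilon=0$. It is regular on the affine part of $D$. Near $u^{-1}(p)$ the function $(w-\varepsilon)\phi_\varepsilon$ is holomorphic in both variables, so $w\dot\phi-\phi_0$ is holomorphic there. Thus $\dot\phi-\phi_0/w$ has poles of order at most two at infinity. As functions on $D$, we have
\[
\frac{\phi_0}{w}=(r-e)\,\delta\,\frac{rP'(r)}{P(r)}=4(r-e)\delta-\frac{3(r-e)\delta}{r^3+1},
\]
and the last term has simple poles at infinity. Therefore $\dot\phi-4(r-e)\delta\in L(p)$, that is,
\[
\dot\phi=4(r-e)\delta+h(r),\qquad\deg h\leq2.
\]

\smallskip
\noindent\textbf{Step 2: The Jacobian.}
The partial derivatives are represented by the following vectors of $\C^4$:
\begin{align*}
\partial_t\Phi&=(r_1-r_2)\,(1,-1,0,0),\\
\partial_\varepsilon\Phi&=\Bigl(4(r_i-e)\delta_i+4(r_{\tau(i)}-e)\delta_{\tau(i)}+h(r_i)-h(r_{\tau(i)})\Bigr)_i,\\
\partial_{x'}\Phi&=-\left(\frac{2r_{\tau(i)}-e}{P'(r_{\tau(i)})}\right)_i.
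\end{align*}
By \eqref{eq:lagrange}, they lie in the hyperplane where the coordinates sum to zero, and this hyperplane maps isomorphically onto $W$. The first vector is non-zero, and its last two coordinates vanish. The last two coordinates of the other two vectors have determinant
\[
\frac{-8\Delta}{P'(r_3)P'(r_4)}\det\begin{pmatrix}r_3-e&r_4-e\\2r_3-e&2r_4-e\end{pmatrix}
=\frac{-8\Delta\,e\,(r_3-r_4)}{P'(r_3)P'(r_4)}\neq0.
\]
So the three vectors are independent.
\end{proof}

\begin{proposition}\label{prop:nosolution}
There is a point $c'\in\Gamma$ with image $s'\in E\setminus\{p,s\}$ such that $\widehat\phi(c)\neq\widehat\phi(c')$ for every $(y,[\phi])\in\mathcal P$ with $y\neq s,s'$.
\end{proposition}
\begin{proof}
Suppose not. Then there are points $c'_n\to c'_0$ with $c'_n\neq c'_0$, and points $(y_n,[\phi^{(n)}])\in\mathcal P$, such that $\widehat\phi^{(n)}$ takes the same finite value at $c$ and at $c'_n$. Since $\mathcal P$ is compact, we may assume that $y_n\to y$ and that $\phi^{(n)}$ converges to a non-zero $\phi\in L(y)/\C$.

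Assume first that $y=s$. Then $\widehat\phi^{(n)}(c'_n)$ converges, because $s'_0\neq s$. Hence $\widehat\phi^{(n)}(c)$ is bounded. If $z$ is a local coordinate at $s$, then $(z(s)-z(y_n))\widehat\phi^{(n)}(c)$ tends both to zero and to the residue of $\widehat\phi\,dz$ at $c$. So $\widehat\phi$ is regular at $c$, and by equivariance it is regular on $\Gamma$. This contradicts $H^0(\EE)=0$. The case $y=s'_0$ is excluded in the same way.

We may now pass to the limit and obtain $\widehat\phi(c)=\widehat\phi(c'_0)$. By Lemma~\ref{lem:unique}, the limit point is $(p,[\phi_0])$. This contradicts Lemma~\ref{lem:isolated}.
\end{proof}

\subsection{Global generation in genus two}\label{sec:gg}
\begin{proposition}\label{prop:gg}
For $(B,p)$ in a non-empty open subset of $\mathcal M_{2,1}$, there is a simple cover $C\to B$ branched at $p$ whose bundle $V$ is globally generated.
\end{proposition}
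\begin{proof}
Take $c'$ as in Proposition~\ref{prop:nosolution}. Let $B_0$ be obtained from $E$ by identifying $s$ with $s'$. Let $C_0$ be obtained from $\Gamma$ by identifying $gc$ with $gc'$ for every $g\in G$. Then $C_0\to B_0$ is a simple cover of a nodal curve of arithmetic genus two. Denote its bundles by $\EE_0$ and $V_0$. We claim that $H^1(V_0\otimes\mathfrak m_y)=0$ for every $y\in B_0$.

If $y$ is a smooth point, this group is dual to $H^0(\EE_0(y))$. An element of the latter is a map $\widehat\phi$ with $\phi\in L(y)$ and $\widehat\phi(c)=\widehat\phi(c')$. It is zero by the choice of $c'$. If $y$ is the node and $\nu:E\to B_0$ is the normalization, then
\[
V_0\otimes\mathfrak m_y/\mathrm{torsion}=\nu_*\bigl(\nu^*V_0(-s-s')\bigr)=\nu_*(\EE^\vee\otimes\omega_E),
\]
and there is no torsion since $V_0$ is locally free. The first cohomology of this sheaf is dual to $H^0(E,\EE)=0$. This proves the claim, so $V_0$ is globally generated.

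Now take a small versal deformation of the stable pointed curve $(B_0,p)$. Its base has dimension four, and its general fibre is smooth. The complement of the marked section retracts onto $B_0\setminus\{p\}$. Since $C_0\to B_0$ is \'etale over the node, it extends to a family of simple covers. The bundles $V$ of the fibres form a vector bundle on the total space, with $H^1(V)=0$ on each fibre. Thus the sections of $V_0$ extend, and they generate $V$ on all nearby fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $C\to B$ be as in Proposition~\ref{prop:gg}. By Riemann--Hurwitz, $2g(C)-2=12\cdot2+6=30$. The only non-trivial elements of $G$ with fixed points on $C$ are involutions, and these act freely on $S$. So $G$ acts freely on $C\times S$. The quotient $X$ is smooth, $K_X$ is ample, and
\[
K_X^3=\frac{3\cdot30\cdot K_S^2}{12}=\frac{15}{2}K_S^2.
\]
The positive integer $\chi(\OO_S)=4-q(S)$ is divisible by $|N|=4$. Hence $q(S)=0$ and $q(X)=g(B)=2$.

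The representation $H^0(K_S)$ has dimension three and no $N$-invariants, so it is isomorphic to $W$. The fibration $f:X\to B$ has general fibre $S$, and
\[
f_*\omega_X=\bigl(\pi_*\omega_C\otimes H^0(K_S)\bigr)^G\cong V.
\]
By \eqref{eq:V} and Proposition~\ref{prop:gg}, this bundle has degree $7$, has four independent sections, and is globally generated. So $p_g(X)=4$, and Lemma~\ref{lem:degree} gives $\deg\varphi_X=7\deg\varphi_S$.
\end{proof}

\section{Tetrahedral surfaces}\label{sec:surfaces}
\subsection{Covers of a fake projective plane}
Let $Y$ be the fake projective plane $(a=7,p=2,\emptyset,D_32_7)$ of \cite{CS10}. It has $p_g=q=0$, $K_Y^2=9$ and $H_1(Y,\Z)=\Z_2^4$. Its automorphism group is the non-abelian group of order $21$. We use the following result.

\begin{theorem}[{Lai--Yeung \cite[Theorem 1.4]{LY21}}]\label{thm:LY}
Each of the $35$ connected \'etale $\Z_2^2$-covers $S\to Y$ has canonical degree $36$. In particular, $p_g(S)=3$, $q(S)=0$ and $K_S^2=36$.
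\end{theorem}

The action of $\Aut(Y)$ on the torsion line bundles is described through explicit equations in \cite{LY21,BJLM23}. We need only a small part of that description, and it follows from Theorem~\ref{thm:LY}.

\begin{proposition}\label{prop:fpp}
One of the covers in Theorem~\ref{thm:LY} is a tetrahedral surface.
\end{proposition}
\begin{proof}
We first show that some automorphism of order three acts non-trivially on $H^1(Y,\Z_2)$. Otherwise $\Aut(Y)$ acts trivially, since it is generated by its elements of order three. Then an automorphism $g$ of order seven lifts to any one of the covers $S$, and we may choose a lift $\tilde g$ of order seven. This lift permutes the four points above each fixed point of $g$, so it fixes all of them. The holomorphic Lefschetz formula gives
\[
L(\tilde g,\OO_S)=4L(g,\OO_Y)=4.
\]
So $\tilde g$ has trace $3$ on the three-dimensional space $H^2(\OO_S)$, and it acts trivially on $H^0(K_S)$. Then $7$ divides $\deg\varphi_S=36$, a contradiction.

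Let $\rho$ have order three and act non-trivially, and choose $\eta\in H^1(Y,\Z_2)$ with $\rho\eta\neq\eta$. The three conjugates of $\rho\eta-\eta$ are the non-zero elements of a subgroup $\Z_2^2$, and $\rho$ permutes them cyclically. Let $S\to Y$ be the corresponding cover, with deck group $N$. The lifts of the powers of $\rho$ form an extension of $\Z_3$ by $N$ with non-trivial action, which is $A_4$. The group $N$ acts freely, $p_g(S/N)=p_g(Y)=0$, and $K_S$ is ample.
\end{proof}

\subsection{Covers of a Burniat surface}
Rito \cite{Rit17} first obtained a surface of canonical degree $24$, as an abelian cover of the plane. We need such a surface with an action of $A_4$, and we build it on Burniat's configuration \cite{Bur66}.

\begin{proposition}\label{prop:burniat}
There is a tetrahedral surface $S$ with $K_S^2=\deg\varphi_S=24$.
\end{proposition}
\begin{proof}
Let $T$ be the blow-up of $\PP^2$ at the three coordinate points, with exceptional curves $E_i$ and line class $H$. All indices are taken modulo three. Let $M_i\sim H-E_i-E_{i+1}$ be the strict transforms of the coordinate lines. For general $\lambda,\lambda'\in\C$, let $A_i,A_i'\sim H-E_i$ be the strict transforms of $x_{i+1}=\lambda x_{i+2}$ and $x_{i+1}=\lambda'x_{i+2}$. These twelve curves form a simple normal crossing divisor $R\sim-3K_T$. We split it in two ways, $R=\sum U_i=\sum Z_j$, where
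\[
U_i=A_i+A_i'+M_i+E_{i+2},\qquad Z_j=A_j+A'_{j+1}+M_{j+2}+E_j.
\]
The components of each $U_i$ are pairwise disjoint, and $Z_j\sim-K_T$.

Let $e_1,e_2,e_3$ be the non-zero elements of $\Z_2^2$. Give a common component of $U_i$ and $Z_j$ the label $(e_i,e_j)\in\Z_2^2\times\Z_2^2$. Let $\psi_i$ and $\chi_i$ be the non-trivial characters of the first and second factor that are trivial on $e_i$. Up to a cyclic shift of all indices, the non-trivial characters are those in the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
\chi&R_\chi&L_\chi&K_T+L_\chi\\
\hline
\chi_1&Z_2+Z_3&-K_T&0\\
\psi_3&U_1+U_2&3H-E_1-2E_2&E_3-E_2\\
\psi_1\chi_1&A_1'+A_2'+M_1+M_3+E_1+E_3&2H-E_1-E_2&E_3-H\\
\psi_2\chi_1&A_1+A_2+M_2+M_3&2H-E_1-E_2-E_3&-H\\
\psi_3\chi_1&A_1+A_2'+A_3+A_3'+E_1+E_2&2H-E_3&E_1+E_2-H\\
\hline
\end{array}
\]
By Section~\ref{sec:abelian}, we obtain a smooth $\Z_2^4$-cover $\pi:S\to T$ with $K_S\equiv\pi^*(-\frac12K_T)$. So $K_S$ is ample and $K_S^2=24$. In the last column only the first class is effective. Hence $p_g(S)=3$, and $|K_S|$ is spanned by the reduced preimages of $Z_1$, $Z_2$ and $Z_3$. A point of $T$ lies on at most two components of $R$, so these divisors have no common point. Therefore $\varphi_S$ is a morphism of degree $24$ onto $\PP^2$.

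Let $N$ be the second factor of $\Z_2^2\times\Z_2^2$. Two components that meet belong to different $U_i$, so every stabilizer injects into the first factor. Thus $N$ acts freely. It acts on $H^0(K_S)$ through $\chi_1,\chi_2,\chi_3$, so $p_g(S/N)=0$. Finally, the cyclic permutation of the coordinates preserves $R$ and shifts the labels in both factors. By uniqueness of the cover it lifts to $S$. A lift of order three permutes the involutions of $N$ cyclically, so together with $N$ it generates $A_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:252}]
Apply Theorem~\ref{thm:twist} to the surfaces of Propositions~\ref{prop:fpp} and~\ref{prop:burniat}.
\end{proof}

\section{Proof of Theorems \ref{thm:relative} and \ref{thm:bound}}\label{sec:bound}
\subsection{The relative inequality}
We need two known results on semistability.
\begin{enumerate}
\item If $F$ is a minimal surface of general type, then $\Omega_F$ is semistable with respect to $K_F$ (\cite{Eno88}; see also \cite[Theorem A]{Gue16}).
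\item Let $D_1,D_2$ be nef divisors on a smooth projective threefold such that $D_1\cdot D_2$ is numerically non-trivial. Let $\QQ$ be a torsion-free sheaf of rank two that is semistable for the slope $c_1\cdot D_1\cdot D_2/\mathrm{rank}$. Then $(4c_2(\QQ)-c_1(\QQ)^2)\cdot D_2\geq0$ \cite[Theorem 3.2]{Lan04}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
The bundles $f_*\omega_{X/B}^m$ are nef \cite{Vie83}. For suitable $m$ the system $|mK_X|$ is base point free, so $f^*f_*\omega^m_{X/B}\to\omega^m_{X/B}$ is surjective. Hence $K_{X/B}$ is nef, which gives the first inequality.

Let $\mu:\widetilde X\to X$ be as in \eqref{eq:RR}, and set $g=f\circ\mu$ and $H=\mu^*K_{X/B}$. We regard $F$ as a general fibre of $g$, so that $H|_F=K_F$. Write $K_{\widetilde X}=\mu^*K_X+\Theta$. The divisor $\Theta$ is contracted to points, so $H\cdot\Theta\equiv0$.

\smallskip
\noindent\textbf{Step 1: The relative cotangent sheaf.}
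Saturating $g^*\omega_B$ in $\Omega_{\widetilde X}$ gives an exact sequence
\[
0\longrightarrow g^*\omega_B(R)\longrightarrow\Omega_{\widetilde X}\longrightarrow\QQ\longrightarrow0.
\]
Here $R$ is effective and supported on fibres, and $\QQ$ is torsion-free of rank two, with $c_1(\QQ)=H+\Theta-R$ and $\QQ|_F=\Omega_F$. By (1), $\QQ$ is semistable with respect to $(F,H)$. By (2),
\[
c_2(\QQ)\cdot H\geq\tfrac14(H-R)^2\cdot H.
\]

\smallskip
\noindent\textbf{Step 2: The multiple components.}
We have $R\cdot H^2\geq0$ because $H$ is nef. We also have $R^2\cdot H\leq0$. Indeed, for $A$ ample and $\varepsilon>0$ rational, Zariski's lemma on a general member of a multiple of $H+\varepsilon A$ gives $R^2\cdot(H+\varepsilon A)\leq0$, and we let $\varepsilon\to0$. Since $F\cdot R\equiv0$, the exact sequence yields
\begin{align*}
c_2(\widetilde X)\cdot H
&=\bigl((2b-2)F+R\bigr)\cdot(H-R)\cdot H+c_2(\QQ)\cdot H\\
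&\geq(2b-2)K_F^2+\tfrac14H^3+\tfrac12R\cdot H^2-\tfrac34R^2\cdot H\\
&\geq(2b-2)K_F^2+\tfrac14H^3.
\end{align*}

\smallskip
\noindent\textbf{Step 3: Riemann--Roch.}
We have $c_2(\widetilde X)\cdot F=c_2(F)=12\chi(\OO_F)-K_F^2$. Together with \eqref{eq:RR}, this gives
\[
c_2(\widetilde X)\cdot H=24\chi(\omega_X)-(2b-2)c_2(F)=24\chi_f+(2b-2)K_F^2.
\]
Comparing with Step 2, we obtain $H^3\leq96\chi_f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound} and its corollary}
\begin{proof}[Proof of Theorem \ref{thm:bound}]
Write $p_g=p_g(X)\geq4$ and $q=q(X)$, and recall that
\[
\chi(\omega_X)=p_g-h^2(\OO_X)+q-1.
\]
As in \cite{Hac04,CH06,DG16}, we divide the argument according to the Albanese map.

\smallskip
\noindent\textbf{Case 1: The Albanese image is not a curve of genus at least two.}
We claim that $\chi(\omega_X)\leq p_g$. This is clear if $q\leq1$. Otherwise the Albanese image has dimension at least two. The one-forms on $\widetilde X$ that come from fibrations onto curves of genus at least two then lie in countably many proper subspaces. Choose a one-form $\alpha$ outside them. By the Castelnuovo--de Franchis theorem, the kernel of wedging with $\alpha$ on $H^0(\Omega_{\widetilde X})$ is $\C\alpha$. So $h^2(\OO_X)\geq q-1$, and the claim follows.

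By \eqref{eq:MY}, $d\leq64p_g/(p_g-3)$. This is at most $160$ if $p_g\geq5$. If $p_g=4$, then $d\leq K_X^3\leq64\chi(\omega_X)\leq256$. As $K_X^3$ is even, $d>252$ implies (a).

\smallskip
\noindent\textbf{Case 2: The Albanese map is a fibration onto a curve $B$ of genus $b=q\geq2$.}
The restriction of $\varphi_X$ to a general fibre $F$ is generically finite, so $p_g(F)\geq3$. By \eqref{eq:pg}, $b-1\leq p_g/3$, and therefore
\[
\chi(\omega_X)\leq p_g+\lfloor p_g/3\rfloor.
\]
Now \eqref{eq:MY} gives $d\leq192$ if $p_g=5$, and $d\leq\frac{256}{3}\cdot\frac{p_g}{p_g-3}<171$ if $p_g\geq6$.

Suppose that $p_g=4$. By \eqref{eq:pg}, $b=2$ and $p_g(F)\in\{3,4\}$. If $p_g(F)=3$, then $d\leq252$ by Lemma~\ref{lem:degree}. If $p_g(F)=4$, then \eqref{eq:pg} forces $\deg f_*\omega_{X/B}=0$, so $\chi_f\leq0$ by \eqref{eq:chif}. Theorem~\ref{thm:relative} now gives $K_{X/B}^3=0$. Using the Bogomolov--Miyaoka--Yau inequality on $F$, we conclude that
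\[
d\leq K_X^3=K_{X/B}^3+6K_F^2=6K_F^2\leq54\chi(\OO_F)\leq270.
\]
If $d>252$, then $K_F^2\geq43$. This forces $\chi(\OO_F)=5$, so $q(F)=0$ and (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
The first statement combines Corollary~\ref{cor:252} and Theorem~\ref{thm:bound}. Let $X$ be fibred by surfaces with $p_g=3$. Its canonical degree is at most $252$ if $p_g(X)=4$, by Lemma~\ref{lem:degree}, and at most $192$ if $p_g(X)\geq5$, by Theorem~\ref{thm:bound}. The threefolds of degree $252$ in Corollary~\ref{cor:252} carry such a fibration.
\end{proof}

\end{document}
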